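\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\var}{var}

\title{Fluctuations of the age structure of general population processes:\\ optimal spaces and rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study branching populations whose birth and death intensities depend on the age of the individual, on the whole age structure and on a large parameter $K$. Fan, Hamza, Jagers and Klebaner proved a Central Limit Theorem for the age structure in the Sobolev space $W^{-4}$, for intensities with four derivatives in age. We prove it uniformly in time and over test functions of bounded $p$-variation, for every $p<2$, and in $W^{-\alpha}$ for every $\alpha>1/2$. Both ranges are sharp, and the intensities need only be measurable in age. Under bounded variation and non-degeneracy conditions, we also couple the fluctuations with their Gaussian limit with error $K^{1/2-1/p}(\log K)^5$. The power of $K$ is optimal for every $p\in[1,2)$.
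\end{abstract}

\section{Introduction}

In an age-dependent branching process, individuals live for a random time and reproduce during their life or at its end. In the framework of Jagers and Klebaner \cite{JK}, the intensities of these events may also depend on the age structure $A=\sum_i\delta_{a_i}$, where $a_i$ are the ages of those alive, and on a parameter $K$ such as a carrying capacity. Hamza, Jagers and Klebaner \cite{HJK} showed that $\bar A^K=A^K/K$ converges to a solution $\bar A$ of the McKendrick--von Foerster equation.

Fan, Hamza, Jagers and Klebaner \cite{FHJK} proved the corresponding Central Limit Theorem (CLT): $Z^K=\sqrt K(\bar A^K-\bar A)$ converges in $\mathbb D([0,T],W^{-4})$. They assume that the initial ages are bounded, that the parameters are $C^4$ in age, and that they are Fr\'echet differentiable in the age structure for the $W^{-4}$ norm. Their multi-type extension \cite{FHJK2} keeps this space and these assumptions. Such a theorem does not describe the number of individuals in an age class. It excludes life tables with jumps and intensities that depend on the number of older individuals, and it gives no speed of convergence.

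We remove these restrictions. Theorem \ref{T:CLT} gives the CLT uniformly in time and over test functions of bounded $p$-variation, $p<2$. It allows unbounded ages, intensities that are only measurable in age, and directional derivatives in the age structure. In the setting of \cite{FHJK} it gives convergence in $W^{-\alpha}$ for every $\alpha>1/2$ for which the initial fluctuations converge (Corollary \ref{C:Sob}). Convergence fails for $p=2$ and for $\alpha=1/2$ (Proposition \ref{P:sharp}).

Under stronger assumptions, Theorem \ref{T:rate} determines the speed up to a logarithmic factor, for all $1\le p<2$. For $p=1$ it says that, on a suitable probability space and with high probability,
\[
A^K_t(I)=K\bar A_t(I)+\sqrt K\,Z_t(I)+O\big((\log K)^5\big)
\]
simultaneously for all $t\le T$ and all age intervals $I$, where $Z$ is the Gaussian limit. This is an age-structured counterpart of Kurtz's strong approximation of density-dependent Markov chains \cite{Kurtz}. We do not determine the best power of the logarithm.

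Earlier CLTs for interacting age-dependent populations are due to Wang \cite{Wang}, Oelschl\"ager \cite{Oel} and Tran \cite{Tran}. Fluctuations of the age structure have been described by stochastic partial differential equations for queues \cite{KR}, Hawkes processes \cite{Che} and epidemics \cite{PP,ZN}. For life spans independent of the population, see the two-parameter limits of Pang and Whitt \cite{PW} and the functional CLT of Dram\'e and Pardoux \cite{DP}. The threshold $p=2$ was found by Dudley \cite{Dud} for independent samples.

Our proof of the CLT replaces Sobolev embeddings by two observations. First, everyone dies at most once, so the death martingale of any $j$ individuals is of order $\sqrt j$, whatever the interaction. This permits chaining over birth ranks. Second, integration along a life line turns a measurable function of age into a continuous function of the birth time.

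For the rate we replace the noise by Gaussian noise progressively in time, as in Lindeberg's method, and read the change of law as a flow. Transport along an interpolation, estimated through Hermite expansions, is used by Bonis \cite{Bon} and by Fang and Koike \cite{FK}; see Su and Sun \cite{SS} for couplings of martingales by flows. Gess and Konarovskyi \cite{GK} use a Gaussian continuation of paths to bound weak errors for the exclusion process. What is needed here in addition is a velocity field that is small for all times and all age classes at once.

Section \ref{S:model} describes the model and Section \ref{S:results} states the results. The CLT is proved in Section \ref{S:CLT}, its complements in Section \ref{S:compl}, and the rate in Section \ref{S:rate}. Section \ref{S:ex} contains examples.

We write $(f,\mu)=\int f\,d\mu$ and $\T=[0,T]$. The space $L_\infty$ consists of the bounded Borel functions on $\R_+$, with the supremum norm. Constants $c$ do not depend on $K$ and may change at each occurrence. Weak convergence in spaces $\ell^\infty$ of bounded functions is understood as in \cite{VW}, with outer probabilities where necessary.

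\section{Evolution equation in cohort coordinates}\label{S:model}

Let $\mathcal M_K$ be the set of measures $A/K$, with $A$ a finite counting measure on $\R_+$. The population starts from finitely many founders, whose age structure $A^K_0$ may be random. Ages increase at unit speed. When $\bar A^K_{t-}=\mu$, an individual of age $x$ undergoes an event of type $(d,k)\in\{0,1\}\times\N_0$, $(d,k)\ne(0,0)$, at a rate $\pi^K_\mu(x;d,k)$ that is Borel in $(\mu,x)$. In such an event $k$ children are born, and the individual dies if $d=1$. Summing over $(d,k)$, put
\[
h^K_\mu=\sum d\,\pi^K_\mu,\qquad n^K_\mu=\sum k\,\pi^K_\mu,\qquad
w^K_\mu=\sum k^2\pi^K_\mu,\qquad \widehat n^K_\mu=\sum dk\,\pi^K_\mu .
\]
These are $h$, $n$, $w$ and $h\widehat m$ in the notation of \cite{FHJK}. The letter $r$ stands for any of the four, and $r^K_t$ means $r^K_{\bar A^K_t}$. We always assume boundedness and a Lindeberg condition.
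\begin{enumerate}
\item[(A0)] $h^K_\mu+w^K_\mu\le c$, and $\sup_{\mu,x}\sum_{d}\sum_{k>\epsilon\sqrt K}k^2\pi^K_\mu(x;d,k)\to0$ for every $\epsilon>0$.
\end{enumerate}

An individual of age $x$ at time $t$ belongs to the \emph{cohort} $y=x-t\in E:=[-T,\infty)$. The cohort is constant throughout life, and a child born at time $s$ has cohort $-s$. Let $N^K_t$ be the image of $\bar A^K_t$ under $x\mapsto x-t$. For a rate at time $t$ write $r_t[y]=r_t(y+t)$, with the value $0$ at negative ages. For bounded Borel $g$ on $E$, let
\begin{align*}
G^K_sg(y)&=-h^K_s[y]\,g(y)+n^K_s[y]\,g(-s),\\
Q^K_sg(y)&=w^K_s[y]\,g(-s)^2-2\widehat n^K_s[y]\,g(-s)g(y)+h^K_s[y]\,g(y)^2 .
\end{align*}
For a bounded Borel function $\phi(s,y)=\phi_s(y)$ on $\T\times E$, define
\[
M^K_t(\phi)=\frac1{\sqrt K}\sum\big(k\phi_s(-s)-d\phi_s(y)\big)-\sqrt K\int_0^t(G^K_s\phi_s,N^K_s)\,ds .
\]
The sum is over the events up to time $t$; an event has time $s$ and type $(d,k)$, and concerns an individual of cohort $y$. As a compensated sum of jumps, $M^K(\phi)$ is a locally square-integrable martingale, with
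\begin{equation}\label{E:QV}
\langle M^K(\phi)\rangle_t=\int_0^t(Q^K_s\phi_s,N^K_s)\,ds .
\end{equation}
If $\mathbf b(s,y)=\1_{y=-s}$, then $M^K(\mathbf b\phi)$ and $M^K((1-\mathbf b)\phi)$ are its \emph{birth part} and \emph{death part}. If $\phi$ is absolutely continuous in $s$ with bounded derivative, summation over individuals gives
\begin{equation}\label{E:evol}
(\phi_t,N^K_t)=(\phi_0,N^K_0)+\int_0^t(\partial_s\phi_s+G^K_s\phi_s,N^K_s)\,ds+\frac1{\sqrt K}M^K_t(\phi).
\end{equation}
This is the semimartingale decomposition of \cite{FHJK}, written so that no derivative in age occurs.

\section{A Central Limit Theorem and its rate}\label{S:results}

\subsection{The deterministic limit}

Fix a finite measure $\bar A_0$ on $\R_+$ and bounded non-negative Borel functions $h_t(x)$, $n_t(x)$, $w_t(x)$, $\widehat n_t(x)$. They define operators $G_s$ and $Q_s$ as above. Let $N_t$ solve the McKendrick--von Foerster equation
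\[
(g,N_t)=(g,\bar A_0)+\int_0^t(G_sg,N_s)\,ds ,
\]
and let $\bar A_t$ be its image under $y\mapsto y+t$. In applications, $\bar A$ solves the nonlinear equation with limiting rates $r^\infty_\mu$, and $r_t=r^\infty_{\bar A_t}$. With $S_{s,t}(y)=\exp(-\int_s^th_u[y]\,du)$, we have
\begin{equation}\label{E:N}
N_t(dy)=S_{0,t}(y)\big\{\bar A_0(dy)+\1_{[-t,0)}(y)\,(n_{-y},\bar A_{-y})\,dy\big\}.
\end{equation}
Thus $N_t\le c\lambda$, where $\lambda$ is the sum of $\bar A_0$ and Lebesgue measure on $[-T,0]$. Write $|g|_1=(|g|,\lambda)$.

For $s\le t$, define $U_{s,t}g$ by
\begin{equation}\label{E:U}
U_{s,t}g(y)=S_{s,t}(y)g(y)+\int_s^tS_{s,u}(y)\,n_u[y]\,a_{t,g}(u)\,du,\qquad a_{t,g}(u)=U_{u,t}g(-u).
\end{equation}
At $y=-s$ this is a Volterra equation for $a_{t,g}$, with a unique bounded solution. Differentiation in $s$ and Gronwall's inequality give
\begin{gather}
U_{s,t}g=g+\int_s^tG_uU_{u,t}g\,du,\label{E:back}\\
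|U_{s,t}g|\le|g|+c|g|_1,\qquad \|U_{s,t}g-U_{s,t'}g\|_\infty\le c|t-t'|\,\|g\|_\infty .\label{E:Ubd}
\end{gather}

\subsection{The fluctuation process}

Let $Z^K=\sqrt K(\bar A^K-\bar A)$, and let $\tilde Z^K=\sqrt K(N^K-N)$ be its cohort version. For $f$ on $\R_+$ put $f^t(y)=f((y+t)^+)$, so that $(f,Z^K_t)=(f^t,\tilde Z^K_t)$. Apply \eqref{E:evol} and its deterministic analogue to $\phi_s=U_{s,t}g$. With $\dot G^K_s=\sqrt K(G^K_s-G_s)$, we obtain
\begin{equation}\label{E:Duh}
(g,\tilde Z^K_t)=(U_{0,t}g,Z^K_0)+\Xi^K_t(g)+D^K_t(g),
\end{equation}
where
\[
\Xi^K_t(g)=M^K_t(U_{\cdot,t}g),\qquad D^K_t(g)=\int_0^t(\dot G^K_sU_{s,t}g,N^K_s)\,ds .
\]
The contribution of the initial fluctuation is denoted by $\zeta^K_t(f)=(U_{0,t}f^t,Z^K_0)$.

\subsection{Classes of test functions}

Let $\var_pf=\sup(\sum_i|f(x_i)-f(x_{i-1})|^p)^{1/p}$, the supremum being over finite increasing sequences. Put
\[
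\|f\|_{(p)}=\|f\|_\infty+\var_pf,\qquad \F_p=\{f:\R_+\to\R:\ \|f\|_{(p)}\le1\}.
\]
A class $\F$ is \emph{admissible} if it is bounded in $\|\cdot\|_{(p)}$ for some $p\in[1,2)$, and its members are pointwise limits of sequences from a countable subclass. We set $\|\mu\|_\F=\sup_{f\in\F}|(f,\mu)|$ and let $\B$ be the closure of the finite signed measures in $\ell^\infty(\F)$.

Each $\F_p$ with $p<2$ is admissible, as one sees with rational step functions. The norm $\|\mu\|_{\F_1}$ is equivalent to the supremum of $|\mu(I)|$ over intervals $I$.

If the founders are not older than $a^*$, all ages lie in $\T^*=[0,T+a^*]$. For $\alpha>1/2$, the unit ball of the $L^2$-Sobolev space $W^\alpha=W^\alpha(\T^*)$, with functions continued as constants, is admissible and equicontinuous, and $\B=W^{-\alpha}$. It is enough to check this for $\alpha<1$. In that case Morrey's inequality
\[
|f(v)-f(u)|^2\le c(v-u)^{2\alpha-1}\int_u^v\!\!\int_u^v\frac{|f(x)-f(y)|^2}{|x-y|^{1+2\alpha}}\,dx\,dy
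\]
and H\"older's inequality give $\|f\|_{(1/\alpha)}\le c\|f\|_{W^\alpha}$.

The \emph{quantile approximation} $\mu^{[K]}\in\mathcal M_K$ of a finite measure $\mu$ has its points at the quantiles of $\mu$ of levels $(i-\frac12)/K$, $1\le i\le K(1,\mu)$. H\"older's inequality, applied to the oscillations of $f$ between the levels $(i-1)/K$ and $i/K$, gives
\begin{equation}\label{E:quant}
\|\mu^{[K]}-\mu\|_{\F_p}\le cK^{-1/p}.
\end{equation}

\subsection{Statement of the Central Limit Theorem}

Fix an admissible class $\F$ and write $\|\cdot\|=\|\cdot\|_\F$. Below, $\mu,\mu_K\in\mathcal M_K$, $t\in\T$, and $K$ may tend to infinity along any sequence.
\begin{enumerate}
\item[(A1)] $\bar A^K_0\to\bar A_0$ weakly, in probability. If $\bar A_0$ has atoms, then $\F$ is equicontinuous.
\item[(A2)] For $r=h,n$,
\begin{equation}\label{E:Lip}
\|r^K_\mu-r_t\|_\infty\le c\big(\|\mu-\bar A_t\|+K^{-1/2}\big),
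\end{equation}
and there are maps $\dot r_t:\B\to L_\infty$ such that
\[
\sqrt K(\mu_K-\bar A_t)\to z\text{ in }\B\quad\text{implies}\quad \sqrt K(r^K_{\mu_K}-r_t)\to\dot r_t(z)\text{ in }L_\infty .
\]
These maps are $c$-Lipschitz, $\|\dot r_t(0)\|_\infty\le c$, and $t\mapsto\dot r_t(z)$ is strongly measurable for each $z$.
\item[(A3)] For $r=w,\widehat n$, $\|\mu_K-\bar A_t\|\to0$ implies $\|r^K_{\mu_K}-r_t\|_\infty\to0$.
\item[(A4)] $\zeta^K$ converges weakly in $\ell^\infty(\T\times\F)$ to a tight limit $\zeta$ with paths in $C(\T,\B)$.
\end{enumerate}
The maps $\dot r_t$ need not be linear. Enlarging $\F$ makes (A2) and (A3) easier to satisfy. Let $\dot G_s(z)$ be $G_s$ with $\dot h_s(z),\dot n_s(z)$ in place of $h_s,n_s$.

\begin{theorem}\label{T:CLT}
Assume (A0)--(A4). Then $Z^K$ converges weakly in $\ell^\infty(\T\times\F)$ to the unique solution $Z\in C(\T,\B)$ of
\begin{equation}\label{E:limit}
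(f,Z_t)=\zeta_t(f)+M_t(U_{\cdot,t}f^t)+\int_0^t\big(\dot G_s(Z_s)U_{s,t}f^t,N_s\big)\,ds,\qquad f\in\F .
\end{equation}
Here $M_t(\phi)=M_T(\phi\1_{s\le t})$ is a centred Gaussian field, linear in $\phi$ and independent of $\zeta$, with variance $\int_0^t(Q_s\phi_s,N_s)\,ds$.
\end{theorem}

Equation \eqref{E:limit} is the mild form of the stochastic partial differential equation of \cite{FHJK}. Its solution is Gaussian if $\zeta$ is Gaussian and $\dot h_t,\dot n_t$ are linear. Condition (A4) involves only the initial data and a deterministic linear evolution. It holds in the usual situations.

\begin{proposition}\label{P:init}
Assume (A1). Then (A4) holds in each of the following cases.
\begin{enumerate}
\item[(a)] There are $\lfloor K(1,\bar A_0)\rfloor$ founders, with independent ages of law $\bar A_0/(1,\bar A_0)$. No regularity of the rates is required.
\item[(b)] $\bar A^K_0=\bar A_0^{[K]}$, and $\|h_t\|_{(1)}+\|n_t\|_{(1)}\le c$. Here $\zeta=0$.
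\item[(c)] The founders are deterministic and not older than $a^*$, $\F$ is the unit ball of $W^\alpha$, $Z^K_0$ converges in $W^{-\alpha}$, and $h_t,n_t$ are bounded in $C^{\lceil\alpha\rceil}(\T^*)$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{C:Sob}
Assume the hypotheses of the CLT in \cite{FHJK}, with the Lipschitz condition on the offspring second moments taken in the Prokhorov metric. Then $Z^K$ converges in $\mathbb D(\T,W^{-\alpha})$ for every $\alpha>2$, and more generally for every $\alpha>1/2$ such that $Z^K_0$ converges in $W^{-\alpha}$.
\end{corollary}

The Prokhorov metric is the one used in \cite{HJK}. In \cite{FHJK} the condition is written in total variation. Since $\bar A^K_t$ does not in general converge in that norm, continuity in a weaker topology is needed to identify the limiting quadratic variation.

\begin{proposition}\label{P:sharp}
Suppose that $\bar A_t\ne0$ has no atoms and that $\bar A^K_t\to\bar A_t$ weakly, in probability. Then $Z^K_t$ has no tight weak limit in $\ell^\infty(\F_2)$. If the ages are bounded, then $Z^K_t\notin W^{-1/2}$ whenever $A^K_t\neq0$.
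\end{proposition}

\subsection{Statement of the rate of convergence}

In the next conditions $\F=\F_1$, and $c_0>0$ is a constant.
\begin{enumerate}
\item[(B1)] $\sum_{d,k}e^{c_0k}\pi^K_\mu(x;d,k)\le c$.
\item[(B2)] All four rates satisfy \eqref{E:Lip} and $\|r_t\|_{(1)}\le c$. For $r=h,n$ there are linear maps $\dot r_t$ on $\B$, strongly measurable in $t$ as in (A2), with $\|\dot r_t(z)\|_{(1)}\le c\|z\|$ and
\[
\|r^K_\mu-r_t-\dot r_t(\mu-\bar A_t)\|_\infty\le c\big(\|\mu-\bar A_t\|^2+K^{-1}\big).
\]
\item[(B3)] $h_t\ge c_0$, $(n_t,\bar A_t)\ge c_0$ and $(w_t-\widehat n_t^2/h_t,\bar A_t)\ge c_0$.
\item[(B4)] $\bar A_0$ has no atoms, and the founders are as in Proposition \ref{P:init}(a) or (b).
\end{enumerate}
The last inequality in (B3) says that the births are not determined by the deaths. These conditions imply (A0)--(A4) for every $\F_p$, $p<2$. Let $Z$ be the limit in Theorem \ref{T:CLT}.

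\begin{theorem}\label{T:rate}
Assume (B1)--(B4), and let $1\le p<2$ and $\gamma>0$. There is a constant $c$ such that, for every $K\ge2$, $A^K$ and $Z$ can be defined on one probability space with
\[
\P\Big(\sup_{t\le T}\|Z^K_t-Z_t\|_{\F_p}>cK^{1/2-1/p}(\log K)^5\Big)\le cK^{-\gamma}.
\]
Conversely, under any coupling and for each $t$, almost surely on $\{A^K_t\ne0\}$,
\[
\|Z^K_t-Z_t\|_{\F_p}\ge\tfrac13K^{1/2-1/p}(1,\bar A^K_t)^{1-1/p}.
\]
\end{theorem}

Since $(1,\bar A^K_t)\to(1,\bar A_t)>0$, the two bounds agree up to the logarithm. For bounded ages, the upper bound gives the rate $K^{1/2-\alpha}(\log K)^5$ in $W^{-\alpha}$, $1/2<\alpha\le1$. We do not know whether (B3) can be dropped.

\section{Proof of the Central Limit Theorem}\label{S:CLT}

We prove tightness of the terms in \eqref{E:Duh} and then identify the limit. A sequence of processes indexed by a totally bounded semimetric space is \emph{asymptotically equicontinuous} if its modulus of continuity at scale $\delta$ tends to $0$ in probability, as $K\to\infty$ and then $\delta\downarrow0$. If it is also bounded in probability, it is asymptotically tight in $\ell^\infty$, and its limit points have uniformly continuous paths \cite[Section 1.5]{VW}.

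\subsection{Brackets and localisation}

Let $\G=\{f^t:f\in\F,\,t\in\T\}$ and $\G_\delta=\{g-g':g,g'\in\G,\ |g-g'|_1\le\delta\}$.

\begin{lemma}\label{L:br}
Assume (A1).
\begin{enumerate}
\item[(i)] $\G$ is totally bounded for $|\cdot|_1$. For each $\delta>0$ there are finitely many bounded continuous functions $e\ge0$ with $|e|_1\le5\delta$, such that every $\varphi\in\G_\delta$ satisfies $|\varphi|\le e$ for one of them.
\item[(ii)] $\sup_{f\in\F}|f^t-f^{t'}|_1\to0$ as $|t-t'|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first cover $\G$ by finitely many brackets $[l,u]$, with $l,u$ bounded and continuous and $|u-l|_1\le\delta$. If $\F$ is equicontinuous, apply the Arzel\`a--Ascoli theorem on a compact set carrying most of $\lambda$. If $\lambda$ has no atoms, cut $E$ into $j$ intervals of equal mass. The oscillations of $g\in\G$ on them sum to at most $cj^{1-1/p}$. Rounding the infimum and supremum on each interval outwards to multiples of $1/j$ gives finitely many step brackets of size $cj^{-1/p}$. These can be slightly enlarged to continuous ones. For $g\in[l,u]$ and $g'\in[l',u']$, take $e=|l-l'|+(u-l)+(u'-l')$. This proves (i).

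In the equicontinuous case, (ii) follows by dominated convergence. Otherwise cut $E$ into intervals $I_j$ of length $\delta\ge|t-t'|$. On $I_j$, $|f^t-f^{t'}|$ is at most the oscillation of $f$ on an interval of length $2\delta$, and these intervals have bounded overlap. H\"older's inequality gives $|f^t-f^{t'}|_1\le c\max_j\lambda(I_j)^{1/p}$, which tends to $0$ with $\delta$.
\end{proof}

Let $\mathcal N_t$ count the founders and all those born by time $t$, and let $\theta=\inf\{t:\mathcal N_t>RK\}$. By (A0),
\[
\frac{\mathcal N_{t\wedge\theta}}K\le(1,\bar A^K_0)+c\int_0^{t\wedge\theta}\frac{\mathcal N_s}K\,ds+\frac{M^K_{t\wedge\theta}(\mathbf b)}{\sqrt K}.
\]
By Doob's and Gronwall's inequalities, $\P(\theta\le T)\to0$ for a sufficiently large constant $R$, which we now fix. For the rest of this section all martingales are stopped at $\theta$, and pathwise statements refer to the event $\{\theta>T\}$.

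The process \eqref{E:QV} is then $c\|\phi\|_\infty^2$-Lipschitz. By (A0), $M^K(\phi)$ satisfies the Lindeberg condition. Hence $M^K(\phi)$ is C-tight for each fixed $\phi$ \cite[VI.4.13 and VI.3.26]{JS}.

Rank the founders by decreasing age, and then the other individuals in order of birth. Their cohorts satisfy $y_1\ge y_2\ge\cdots$, and each rank is known at birth. Let $\Lambda^K=K^{-1}\sum\delta_{y_i}$, summed over the individuals of rank $i\le RK$ who appear by time $T\wedge\theta$. Then $N^K_s\le\Lambda^K$. For bounded continuous $e\ge0$, (A1) and compensation of the births give $(e,\Lambda^K)\le c|e|_1+o_\P(1)$. By Lemma \ref{L:br},
\begin{equation}\label{E:emp}
\sup_{\varphi\in\G_\delta}(|\varphi|,\Lambda^K)\le c\delta+o_\P(1).
\end{equation}
The left side is also bounded by a constant.

\subsection{A maximal inequality}

\begin{lemma}\label{L:max}
Let $\phi$ be Borel with $|\phi|\le1$. Then, with $c$ independent of $\phi$,
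\[
\E\sup_{t\le T,\,g\in\G}|M^K_t(g\phi)|^2\le c,\qquad
\lim_{\delta\downarrow0}\limsup_{K\to\infty}\E\sup_{t\le T,\,\varphi\in\G_\delta}|M^K_t(\varphi\phi)|=0 .
\]
\end{lemma}

\begin{proof}
Since $p<2$, we can fix $2<q_0<q$ with $1/p+1/q>1$. For a finite signed measure $\mu$ on $\R$ or $\N$, let $[\mu]_q=\sup(\sum_j|\mu(I_j)|^q)^{1/q}$, the supremum being over disjoint intervals. The Love--Young inequality \cite{Young} states that
\begin{equation}\label{E:LY}
|(\varphi,\mu)|\le c\|\varphi\|_{(p)}[\mu]_q .
\end{equation}
Fix $\epsilon>0$ with $T/\epsilon\in\N$, and let $\varphi$ belong to $\G$ or $\G_\delta$.

\emph{Deaths.} Let $\mu_t(\{i\})$ be the contribution of the individual of rank $i$ to the death part of $M^K_t(\phi)$. The death part of $M^K_t(\varphi\phi)$ is $\sum_i\varphi(y_i)\mu_t(\{i\})$. We put $\varphi(y_i)=0$ for ranks not counted in $\Lambda^K$. As the $y_i$ are monotone, the sequence $\varphi(y_i)$ has $p$-variation at most $c$.

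For a fixed set $B$ of ranks, $\mu_t(B)$ is a martingale with at most $|B|$ jumps, each of size at most $K^{-1/2}$. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{E:block}
\E\sup_t|\mu_t(B)|^q\le c(|B|/K)^{q/2}.
\end{equation}
Let $P_j$ average a measure over the dyadic blocks of $2^j$ ranks. The measure $P_j\mu-P_{j+1}\mu$ has mass zero on each block $B_1\cup B_2$ of size $2^{j+1}$, and its total variation there is $|\mu(B_1)-\mu(B_2)|$. An interval cuts at most two such blocks, so
\[
[P_j\mu-P_{j+1}\mu]_q\le c\Big(\sum_{|B|=2^j}|\mu(B)|^q\Big)^{1/q}.
\]
Choose $l$ with $2^l\le\epsilon K<2^{l+1}$. By \eqref{E:block} and $q>2$,
\[
\Big(\E\sup_t[\mu_t-P_l\mu_t]_q^q\Big)^{1/q}\le c\sum_{j<l}(K2^{-j})^{1/q}(2^j/K)^{1/2}\le c\epsilon^{1/2-1/q}.
\]
By \eqref{E:LY}, the death part is bounded in absolute value by
\begin{equation}\label{E:death}
c[\mu_t-P_l\mu_t]_q+2\epsilon^{-1}\max_{|B|=2^l}|\mu_t(B)|\;(|\varphi|,\Lambda^K).
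\end{equation}
Summing second moments over blocks gives $\E\sup_t\max_B|\mu_t(B)|^2\le c$.

\emph{Births.} Let $b=M^K(\mathbf b\phi)$, and let $b^\epsilon$ be its linear interpolation with mesh $\epsilon$. The birth part is $\int_0^t\varphi(-s)\,db_s$. By \eqref{E:LY}, its absolute value is at most
\begin{equation}\label{E:birth}
c\var_q(b-b^\epsilon)+2\epsilon^{-1}\sup_t|b_t|\;|\varphi|_1 .
\end{equation}
L\'epingle's inequality \cite{Lep}, valid for $q_0>2$, gives $\E(\var_{q_0}b)^2\le c\,\E b_T^2\le c$. Moreover,
\[
\var_q(b-b^\epsilon)\le c(\var_{q_0}b)^{q_0/q}\|b-b^\epsilon\|_\infty^{1-q_0/q}.
\]
Since $b$ is C-tight and this bound has bounded second moment, its expectation tends to $0$ as $K\to\infty$ and then $\epsilon\downarrow0$.

The first assertion follows from \eqref{E:death} and \eqref{E:birth} with $\epsilon$ fixed. For the second, use \eqref{E:emp} and let $K\to\infty$, $\delta\downarrow0$ and $\epsilon\downarrow0$, in this order.
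\end{proof}

\subsection{Tightness of $Z^K$}

\begin{proposition}\label{P:tight}
The processes $\Xi^K$ and $D^K$ are bounded in probability and asymptotically equicontinuous on $\T\times\G$, for the semimetric $|t-t'|+|g-g'|_1$. Also, $\sup_t\|Z^K_t\|$ is bounded in probability.
\end{proposition}

\begin{proof}
For $s\le u$ put $\phi^u_s(y)=h_u[y]S_{s,u}(y)$ and $\psi^u_s(y)=n_u[y]S_{s,u}(y)$. Since $S_{s,t}=1-\int_s^t\phi^u_s\,du$, \eqref{E:U} and Fubini's theorem give
\begin{equation}\label{E:Xi}
\Xi^K_t(g)=M^K_t(g)-\int_0^tM^K_u(g\phi^u)\,du+\int_0^ta_{t,g}(u)M^K_u(\psi^u)\,du .
\end{equation}
Lemma \ref{L:max} and dominated convergence in $u$ show that the first two terms are bounded in probability and asymptotically equicontinuous in $g$, uniformly in $t$. By total boundedness of $\G$, equicontinuity in $t$ need then be checked only for fixed $g$. It follows from the C-tightness of $M^K(g)$ and from $\E M^K_u(g\phi^u)^2\le c$.

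For the third term, $\E\int_0^TM^K_u(\psi^u)^2du\le c$. By \eqref{E:Ubd}, the map $(t,g)\mapsto a_{t,g}\1_{[0,t]}\in L^2(\T)$ is bounded and uniformly continuous. The Cauchy--Schwarz inequality completes the argument for $\Xi^K$.

By \eqref{E:Duh} and \eqref{E:Lip},
\[
\|Z^K_t\|\le\|\zeta^K_t\|+\sup_{g\in\G}|\Xi^K_t(g)|+c\int_0^t(1+\|Z^K_s\|)\,ds,
\]
so Gronwall's inequality bounds $\sup_t\|Z^K_t\|$ in probability. Finally, $D^K_0=0$, and \eqref{E:Ubd} gives
\begin{equation}\label{E:D}
|D^K_t(g)-D^K_{t'}(g')|\le c\big(1+\sup_s\|Z^K_s\|\big)\big\{|t-t'|+(|g-g'|,\Lambda^K+\lambda)\big\}.
\end{equation}
Now apply \eqref{E:emp}.
\end{proof}

\subsection{Averaging along life lines}

Let $\mathcal R$ be the set of bounded Borel $\phi$ on $\T\times E$ for which $y\mapsto\phi(\cdot,y)\in L^1(\T)$ is continuous at $\lambda$-almost every $y$. It is an algebra containing the bounded Borel functions of $s$ alone. By (A1) it contains $\G$, because a function of finite $p$-variation has only countably many discontinuities.

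\begin{lemma}\label{L:av}
The algebra $\mathcal R$ contains $r_s[y]$ for all four rates, $\dot r_s(z_s)[y]$ for $r=h,n$ and $z\in C(\T,\B)$, and $\1_{s\le t}U_{s,t}g(y)$ for $g\in\G$. For every $\phi\in\mathcal R$,
\[
\int_0^T(\phi_t,N^K_t-N_t)\,dt\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
The path $N$ is Lipschitz in total variation, so $t\mapsto\bar A_t$ is continuous in $\B$ by Lemma \ref{L:br}(ii). By \eqref{E:quant} it is a uniform limit of step functions $t\mapsto\mu_K(t)\in\mathcal M_K$. Then $r^K_{\mu_K(t)}\to r_t$ in $L_\infty$, so $t\mapsto r_t$ is strongly measurable. So is $t\mapsto\dot r_t(z_t)$, by (A2).

These maps are therefore limits in $L^1(\T,L_\infty)$ of finite sums of terms $\1_I(s)\varrho(x)$, with $\varrho\in L_\infty$. For each such term, continuity of translations in $L^1$ gives
\[
\int_I|\varrho(s+y)-\varrho(s+y')|\,ds\to0\quad\text{as }y'\to y .
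\]
Hence the rates and their derivatives are continuous at every $y$, as maps into $L^1(\T)$. It follows that $S_{s,t}(y)$ and the integral in \eqref{E:U} are continuous in $y$. This proves the first assertion.

Take $g=\phi_t$ in \eqref{E:Duh}, divide by $\sqrt K$ and integrate in $t$. The last two terms tend to $0$ in probability, since $\E\,\Xi^K_t(\phi_t)^2\le c$ and $|D^K_t(\phi_t)|\le c(1+\sup_s\|Z^K_s\|)$. The first is $(\Phi,\bar A^K_0-\bar A_0)$, where
\[
\Phi(y)=\int_0^TS_{0,u}(y)\Big\{\phi_u(y)+n_u[y]\int_u^Ta_{t,\phi_t}(u)\,dt\Big\}du .
\]
This function is bounded and $\bar A_0$-almost everywhere continuous, so (A1) applies.
\end{proof}

\subsection{Convergence of $\Xi^K$ and $Z^K$}

Proposition \ref{P:tight} gives $\sup_t\|\bar A^K_t-\bar A_t\|\to0$ in probability. By (A2), (A3) and dominated convergence, $\int_0^T\|r^K_s-r_s\|_\infty ds\to0$ in probability for all four rates. Let $\phi$ be a finite linear combination of functions $\1_{s\le t}U_{s,t}g$, $g\in\G$. Then $Q_s\phi_s$ belongs to $\mathcal R$, and Lemma \ref{L:av} yields
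\[
\langle M^K(\phi)\rangle_t\to\int_0^t(Q_s\phi_s,N_s)\,ds\quad\text{in probability}.
\]
With the Lindeberg condition, this implies that $M^K_T(\phi)$ converges in law to $M_T(\phi)$ \cite[VIII.3.22]{JS}. The same argument applies conditionally on events determined by $A^K_0$ whose probabilities stay bounded away from zero. Hence the convergence is joint with that of $\zeta^K$, and the limits are independent. By Proposition \ref{P:tight},
\[
Y^K_t(f):=\zeta^K_t(f)+\Xi^K_t(f^t)\quad\text{converges weakly to}\quad Y_t(f):=\zeta_t(f)+M_t(U_{\cdot,t}f^t)
\]
in $\ell^\infty(\T\times\F)$.

For $z\in C(\T,\B)$, let $\mathcal V(z)_t(f)$ be the integral in \eqref{E:limit} with $z$ in place of $Z$. By \eqref{E:Ubd} and Lemma \ref{L:br}(ii), $\mathcal V$ maps $C(\T,\B)$ into itself, and
\[
\|\mathcal V(z)_t-\mathcal V(z')_t\|\le c\int_0^t\|z_s-z'_s\|\,ds .
\]
Picard iteration shows that $Z=Y+\mathcal V(Z)$ has a unique solution, which depends continuously on $Y$.

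The pair $(Y^K,Z^K)$ is asymptotically tight. Let $(Y,Z')$ be a tight subsequential limit. Its components are continuous in $t$, by (A4), Proposition \ref{P:tight} and Lemma \ref{L:br}(ii). They take values in $\B$, because $\B$ is closed. It remains to show that $Z'=Y+\mathcal V(Z')$. Write $\|z\|_T=\sup_t\|z_t\|$.

Fix $z\in C(\T,\B)$ and $\epsilon>0$. There is $\eta\in(0,\epsilon)$ such that, for large $K$, every sample path with $\|Z^K-z\|_T<\eta$ satisfies
\[
\int_0^T\|\sqrt K(r^K_s-r_s)-\dot r_s(z_s)\|_\infty\,ds\le\epsilon,\qquad r=h,n .
\]
Otherwise some sequence of paths converging to $z$ would contradict (A2) and dominated convergence.

Define $D^{K,z}$ like $D^K$, with $\dot G_s(z_s)$ in place of $\dot G^K_s$. On the paths just described, $|D^K-D^{K,z}|\le c\epsilon$ uniformly. By Lemma \ref{L:av}, $D^{K,z}_t(f^t)\to\mathcal V(z)_t(f)$ in probability. This convergence is uniform in $(t,f)$, by the analogue of \eqref{E:D}. Therefore
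\[
\P\big(\|Z^K-z\|_T<\eta,\ \|Z^K-Y^K-\mathcal V(z)\|_T>c\epsilon\big)\to0,
\]
with $c$ independent of $z$ and $\epsilon$. The conditions inside define an open set. By the portmanteau theorem, $\|Z'-Y-\mathcal V(Z')\|_T\le c\epsilon$ almost surely on $\{\|Z'-z\|_T<\eta\}$. Countably many such balls cover the separable support of $Z'$. Letting $\epsilon\downarrow0$ proves Theorem \ref{T:CLT}. \qed

\section{Proofs of Propositions \ref{P:init} and \ref{P:sharp} and Corollary \ref{C:Sob}}\label{S:compl}

\begin{proof}[Proof of Proposition \ref{P:init}]
(a) A class bounded in $\|\cdot\|_{(p)}$, $p<2$, is Donsker for every law on $\R$ \cite{Dud}. The class $\{S_{0,t}\}$ is Donsker because it is Lipschitz in $t$ for the supremum norm. The functions $y\mapsto\int_0^Ta(u)S_{0,u}(y)n_u[y]\,du$ with $|a|\le c$ form a Donsker class, by the CLT in the Hilbert space $L^2(\T)$. Sums and products of uniformly bounded Donsker classes are Donsker \cite[Section 2.10]{VW}. By \eqref{E:U}, $\{U_{0,t}f^t\}$ is Donsker. The limiting bridge is uniformly continuous for the $L^2(\bar A_0)$ distance. By \eqref{E:Ubd} and Lemma \ref{L:br}(ii), $\zeta$ has paths in $C(\T,\B)$.

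(b) Equation \eqref{E:U} gives $\|U_{s,t}g\|_{(p)}\le c\|g\|_{(p)}$. By \eqref{E:quant}, $\sup_t\|\zeta^K_t\|\le cK^{1/2-1/p}\to0$.

(c) Multiplication by a $C^{\lceil\alpha\rceil}$ function is bounded on $W^\alpha$. By \eqref{E:U}, the restriction of $U_{0,t}f^t$ to $[0,a^*]$ therefore has an extension to $\T^*$ of $W^\alpha$ norm at most $c\|f\|_{W^\alpha}$. So $\zeta^K$ is a Cauchy sequence in $\ell^\infty(\T\times\F)$. Each $\zeta^K$ lies in $C(\T,\B)$, by \eqref{E:Ubd} and the equicontinuity of $\F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Sob}]
We may take $\alpha\le4$. Let $\F$ be the unit ball of $W^\alpha$, and extend the rates to $\R_+$ by replacing every age $x$ by $x\wedge(T+a^*)$. In \cite{FHJK} the rates are bounded, the litter sizes have a square-integrable majorant, and $\bar A^K_0$ converges weakly. This gives (A0) and (A1).

The rates $h^K,n^K,\widehat n^K$ are within $o(K^{-1/2})$ of limits with bounded Fr\'echet derivatives for the $W^{-4}$ norm. This norm is dominated by $\|\cdot\|$. Hence (A2) holds with $\dot r_t=\partial_Ar^\infty_{\bar A_t}$, once measurability is checked. For a positive measure $z$, $t\mapsto\dot r_t(z)$ is a pointwise limit of continuous difference quotients. Linearity and density extend measurability to all $z$. Condition (A3) follows from the assumption on second moments, and (A4) from Proposition \ref{P:init}(c).

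Convergence in the uniform topology implies convergence in the Skorokhod topology. Finally, in \cite{FHJK} the sequence $Z^K_0$ is bounded in $W^{-2}$ and converges in $W^{-4}$. By interpolation it converges in $W^{-\alpha}$ for all $\alpha>2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
Let $x_1,\dots,x_j$ be the distinct ages at time $t$. For $1\le p\le2$, the function $f=\frac13j^{-1/p}\1_{\{x_1,\dots,x_j\}}$ belongs to $\F_p$. Since $j\le(1,A^K_t)$ and $\bar A_t$ has no atoms,
\begin{equation}\label{E:atoms}
(f,Z^K_t)=\tfrac13j^{-1/p}K^{-1/2}(1,A^K_t)\ge\tfrac13K^{1/2-1/p}(1,\bar A^K_t)^{1-1/p}.
\end{equation}
Take $p=2$. Weak convergence to $\bar A_t$ forces $j\to\infty$ in probability. Thus $(f,\mu)\to0$ for every fixed finite signed measure $\mu$, and hence for every $\mu\in\B$. With probability tending to one, $Z^K_t$ lies outside any given ball of $\B$ of radius $\frac14(1,\bar A_t)^{1/2}$. A tight limit would charge such an open ball, contrary to the portmanteau theorem.

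Points have zero capacity for $W^{1/2}$: there are smooth functions $0\le f_i\le1$ with $f_i(x_1)=1$, supports shrinking to $x_1$, and $\|f_i\|_{W^{1/2}}\to0$. As $(f_i,Z^K_t)\to Z^K_t(\{x_1\})>0$, we have $Z^K_t\notin W^{-1/2}$.
\end{proof}

\section{Proof of the rate of convergence}\label{S:rate}

Put $L=\log K$; we may assume that $K$ is large. Constants may now depend on $\gamma$. A bound holds \emph{with high probability} if its probability of failure can be made smaller than any given negative power of $K$, by enlarging the constant in the bound.

\subsection{A coupling lemma}

Let $X$ be a compensated sum of jumps in $\R^{\mathsf d}$, with predictable jump intensity $\nu_s(d\psi)\,ds$, and put $\widehat\Sigma_s=\int\psi\psi^\top\nu_s(d\psi)$. Let $\vartheta$ be a stopping time, and $\mathsf x$ a random vector known at time $0$. Let $\tilde X$ be a continuous centred Gaussian martingale with covariance $\int_0^t\Sigma_s\,ds$, where $\Sigma$ is deterministic and bounded. Let $\mathbb G\subset\T$ consist of $2^J\le K$ points, and let $\mathcal T\subset\R^{\mathsf d}$ have at most $cK$ elements.

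For each $s$ we are given linearly independent vectors $e_a$, dual vectors $\varphi_a$ with $\varphi_a\cdot e_b=\delta_{ab}$, and weights $0<\kappa_a\le cK$. They are deterministic and piecewise constant in $s$. The span of the $e_a$ carries $\nu_s$ and contains the range of $\Sigma_s$. Write
\[
\psi_a=\varphi_a\cdot\psi,\qquad \Sigma^0_s=\sum_a\kappa_ae_ae_a^\top,\qquad \Delta_{ab}=\varphi_a^\top(\widehat\Sigma_s-\Sigma_s)\varphi_b .
\]

\begin{lemma}\label{L:coup}
Suppose that, for some fixed matrix $\Gamma$, all $s\in\T$ and all $v\in\mathcal T$:
\begin{enumerate}
\item[(i)] $\Sigma^0_s\preceq c\Sigma_u$ for $u\ge s$;
\item[(ii)] $\sum_a|v\cdot e_a|\le cL$, $\ \sum_ae_ae_a^\top\preceq\Gamma$, and $v^\top\Gamma v\le cL^3$;
\item[(iii)] if $s<\vartheta$, then $\widehat\Sigma_s\preceq c\Sigma^0_s$, and $\sum_a\psi_a^2\le cL^2$ for $\nu_s$-almost all $\psi$;
\item[(iv)] if $s<\vartheta$, then $\sum_b\Delta_{ab}^2\le cL^2\kappa_a$ for all $a$.
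\end{enumerate}
Then there is a coupling of $(\mathsf x,X)$ and $\tilde X$, with $\tilde X$ independent of $\mathsf x$, such that
\[
\P\Big(\max_{t\in\mathbb G,\,v\in\mathcal T}|v\cdot(X_t-\tilde X_t)|>cL^5\Big)\le cK^{-\gamma}+\P(\vartheta<T).
\]
\end{lemma}

\begin{proof}
\emph{Interpolation.} We work in the finite-dimensional space of paths $\mathbb G\to\R^{\mathsf d}$. Introduce the smoothing noise
\[
\Upsilon(t)=L^2\sum_{B\ni t}\Gamma^{1/2}\mathsf n_B,
\]
where $B$ runs over the dyadic blocks of $\mathbb G$ and the $\mathsf n_B$ are independent standard normal vectors. By (ii), $v\cdot\Upsilon(t)$ has variance at most $cL^8$. So $\max_{t,v}|v\cdot\Upsilon(t)|\le cL^{9/2}$ with high probability. Take $\tilde X$, $\Upsilon$ and the filtration of $X$ to be independent, and set
\[
\mathsf G^s(t)=\tilde X_t-\tilde X_{t\wedge s}+\Upsilon(t),\qquad H^s(t)=X_{t\wedge s\wedge\vartheta}+\mathsf G^{s\wedge\vartheta}(t).
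\]
Then $H^0=\tilde X+\Upsilon$, and $H^T=X+\Upsilon$ on $\{\vartheta\ge T\}$.

For fixed $s$ and a scale $\rho>0$, define the paths
\[
\xi_{a,\rho}(t)=\big(1-e^{-(t-s)^+\sqrt{\kappa_a}/\rho}\big)e_a,\qquad \xi_\rho=\xi_\rho(\psi)=\sum_a\psi_a\xi_{a,\rho}.
\]
They interpolate between the jump $\xi_0=\psi\1_{t>s}$ and $\xi_\infty=0$. Let $F$ be a smooth compactly supported function of $\mathsf x$ and the path; derivatives refer to the path. With $F$ and its derivatives evaluated at $H^s$ unless indicated, put
\begin{align*}
\Psi_s(\rho)={}&\int\Big\{F(H^s+\xi_\rho)-F-\nabla F\cdot\xi_\rho-\tfrac12\nabla^2F[\xi_\rho,\xi_\rho]\Big\}\nu_s(d\psi)\\
&+\tfrac12\sum_{a,b}\Delta_{ab}\nabla^2F[\xi_{a,\rho},\xi_{b,\rho}].
\end{align*}
It\^o's formula for $(s,x)\mapsto\E F(x+\mathsf G^s)$ gives, for almost every $s$,
\begin{equation}\label{E:Ito}
\frac d{ds}\E F(H^s)=\E[\1_{s<\vartheta}\Psi_s(0)]=-\int_0^\infty\E[\1_{s<\vartheta}\Psi_s'(\rho)]\,d\rho ,
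\end{equation}
where
\begin{align*}
\Psi_s'(\rho)=\sum_a\partial_\rho\xi_{a,\rho}\cdot\Big(&\int\psi_a\big\{\nabla F(H^s+\xi_\rho)-\nabla F-\nabla^2F\,\xi_\rho\big\}\nu_s(d\psi)\\
&+\sum_b\Delta_{ab}\nabla^2F\,\xi_{b,\rho}\Big).
\end{align*}

Let $|\cdot|_{\rm CM}$ be the Cameron--Martin norm of $\mathsf G^s$, and let $\mathsf I_j$ be its $j$-fold Wiener integral. By the Cameron--Martin formula, a shift of $\mathsf G^s$ by $\xi$ has density $\sum_{j\ge0}\mathsf I_j(\xi^{\otimes j})/j!$. Likewise, under the expectation, differentiation in the direction $\xi$ amounts to multiplication by $\mathsf I_1(\xi)$. Conditioning on the past of $X$, we can rewrite \eqref{E:Ito} as
\begin{equation}\label{E:cont}
\frac d{ds}\E F(H^s)=\E[\nabla F(H^s)\cdot V^s],\qquad
V^s=-\1_{s<\vartheta}\sum_a\int_0^\infty\Theta_{a,\rho}\,\partial_\rho\xi_{a,\rho}\,d\rho ,
\end{equation}
where
\[
\Theta_{a,\rho}=\sum_b\Delta_{ab}\mathsf I_1(\xi_{b,\rho})+\sum_{j\ge2}\frac{\mathsf I_j(\mathsf T_j)}{j!},\qquad
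\mathsf T_j=\int\psi_a\,\xi_\rho^{\otimes j}\,\nu_s(d\psi).
\]
The estimates below justify the interchanges of sums and integrals.

\emph{The cost of a shift.} We claim that, for all real numbers $x_b$,
\begin{equation}\label{E:CM}
\Big|\sum_bx_b\xi_{b,\rho}\Big|_{\rm CM}^2\le\sum_b\omega_bx_b^2,\qquad
\omega_b=c\min\Big\{\frac1{\rho\sqrt{\kappa_b}},\ \frac1{\rho^2},\ \frac1{L^3}\Big\}.
\end{equation}
By (i), the increments of $\tilde X$ after $s$ have as an independent summand a Brownian motion with covariance $\Sigma^0_s/c$. Its coordinates in the basis $(e_b)$ are independent. Shifting the coordinate $b$ by $\xi_{b,\rho}$ has squared norm at most
\[
\frac c{\kappa_b}\int_0^T\frac{\kappa_b}{\rho^2}e^{-2u\sqrt{\kappa_b}/\rho}\,du .
\]
This gives the first two bounds.

Alternatively, we may shift $\Upsilon$. A final segment of $\mathbb G$ is a disjoint union of at most $J+1$ dyadic blocks. By convexity, every non-decreasing function $\mathbb G\to[0,1]$ is of the form $\sum_B\beta_B\1_B$ with $\sum_B\beta_B^2\le J+1$. Since $\Gamma\succeq\sum_be_be_b^\top$, the squared norm of the shift is at most $(J+1)L^{-4}\sum_bx_b^2$. Assigning each $b$ to the cheaper of the two independent noises proves \eqref{E:CM}.

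Put $\chi=\min(1/\rho,\sqrt K)$. As $\kappa_b\le cK$, we have $\omega_b\le c\chi^2$ and $\omega_b\le c\chi/\sqrt{\kappa_b}$. In particular,
\begin{equation}\label{E:AMGM}
\omega_{b_1}\cdots\omega_{b_j}\le c\chi^2\big(\kappa_{b_1}^{-1}+\kappa_{b_2}^{-1}\big)(cL^{-3})^{j-2}.
\end{equation}

\emph{The velocity.} Let $s<\vartheta$. The dual form of $\widehat\Sigma_s\preceq c\Sigma^0_s$ is the Bessel inequality
\[
\sum_b\kappa_b^{-1}\Big(\int\Phi\,\psi_b\,d\nu_s\Big)^2\le c\int\Phi^2\,d\nu_s .
\]
Tensor powers of a contraction are contractions, so \eqref{E:CM} applies to $\mathsf T_j$. Use then \eqref{E:AMGM}, symmetry, the Bessel inequality in $b_1$, and (iii) in the other indices:
\begin{align*}
|\mathsf T_j|_{\rm CM}^2&\le\sum_{b_1,\dots,b_j}\omega_{b_1}\cdots\omega_{b_j}\Big(\int\psi_a\psi_{b_1}\cdots\psi_{b_j}\,d\nu_s\Big)^2\\
&\le c\chi^2(cL^{-3})^{j-2}(cL^2)^{j-1}\int\psi_a^2\,d\nu_s\ \le\ c\chi^2\kappa_aL^2(c/L)^{j-2}.
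\end{align*}
By (iv), the first sum in $\Theta_{a,\rho}$ has conditional variance at most $c\chi^2L^2\kappa_a$.

Let $m=(\gamma+2)L$ and $\|\cdot\|_m=(\E|\cdot|^m)^{1/m}$. Hypercontractivity \cite[Chapter 5]{Jan} gives $\|\mathsf I_j(\mathsf T)\|_m\le m^{j/2}\sqrt{j!}\,|\mathsf T|_{\rm CM}$ for deterministic $\mathsf T$. Applying this conditionally on the past of $X$ and summing over $j$, we find
\[
\|\1_{s<\vartheta}\Theta_{a,\rho}\|_m\le cL^2\chi\sqrt{\kappa_a}.
\]
For $u>0$, the substitution $x=u\sqrt{\kappa_a}/\rho$ shows that
\[
\int_0^\infty\chi\sqrt{\kappa_a}\,\big|\partial_\rho e^{-u\sqrt{\kappa_a}/\rho}\big|\,d\rho\le\min(1/u,cK).
\]
The time scale $\rho/\sqrt{\kappa_a}$ in $\xi_{a,\rho}$ was chosen to make this bound independent of $\kappa_a$. It follows that $\E|V^s|^2$ is bounded in $s$ and, by (ii),
\begin{equation}\label{E:vel}
\int_0^T\|v\cdot V^s(t)\|_m\,ds\le cL^3\int_0^t\min\Big(\frac1{t-s},K\Big)ds\le cL^4 .
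\end{equation}

\emph{The coupling.} By \eqref{E:cont}, the weakly continuous family of laws of $(\mathsf x,H^s)$ solves the continuity equation with velocity $(0,\E[V^s\mid\mathsf x,H^s])$. The superposition principle \cite[Theorem 8.2.1]{AGS} states that such a solution, if its velocity is square integrable, is the family of marginals of a random integral curve of the velocity field. The endpoints of this curve couple $H^0$ and $H^T$ with the same $\mathsf x$. By \eqref{E:vel} and the inequalities of Minkowski and Jensen, this coupling satisfies
\[
\|v\cdot(H^T(t)-H^0(t))\|_m\le cL^4 .
\]
A random variable exceeds $e$ times its $\|\cdot\|_m$ norm with probability at most $e^{-m}=K^{-\gamma-2}$. Take a union bound over $(t,v)$. Finally, reconstruct the variables underlying each endpoint from their conditional laws, and subtract the two smoothing noises.
\end{proof}

\subsection{Local bounds for $Z^K$}

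Replace each litter size $k$ by $k\wedge\lceil cL\rceil$. By (B1) and $\E\mathcal N_T\le cK$, this leaves the process unchanged with high probability. It changes the four rates by at most $c/K$. We may therefore assume that $k\le cL$.

For an interval $I\subset E$, put $\varkappa(I)=K\lambda(I)+L$, and let $\|\mu\|_I$ be the supremum of $|\mu(I')|$ over intervals $I'\subset I$. From now on $\|\cdot\|=\|\cdot\|_E$, which is equivalent to the $\F_1$ norm. Summation by parts gives
\begin{equation}\label{E:Abel}
|(g\1_I,\mu)|\le\|g\|_{(1)}\|\mu\|_I .
\end{equation}
Cut $E$ into consecutive intervals $C_1,\dots,C_{2^J}$ of equal $\lambda$-mass, called \emph{cells}, with $L\le K\lambda(C_i)<2L$.

\begin{lemma}\label{L:loc}
With high probability $\theta>T$ and, for all intervals $I$ and all $t\in\T$,
\[
K\Lambda^K(I)\le c\varkappa(I),\qquad \sqrt K\,\|\tilde Z^K_t\|_I\le c\sqrt{L\varkappa(I)} .
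\]
\end{lemma}

\begin{proof}
Let $b$ be the compensated number of births before $\theta$ in a time interval of length $u$. By (B1), $\exp(xb-cx^2Ku)$ is dominated by a supermartingale starting at $1$, for $|x|\le c_0/2$. Hence $\sup|b|\le c\sqrt{L(Ku+L)}$ with high probability. In the same way, a compensated number of deaths is at most $c\sqrt{L(v+L)}$ in absolute value while its compensator stays below $v$. The founders obey Bernstein's inequality, or have bounded discrepancy.

The Gronwall argument of Section \ref{S:CLT} now gives $\theta>T$ with high probability. Apply the preceding bounds to the at most $K^2$ intervals that are unions of cells. We obtain first $K\Lambda^K(I)\le c\varkappa(I)$. This bounds the compensator of the deaths in $I$, and we obtain next
\[
\sqrt K\,|Z^K_0(I)|+\sqrt K\sup_t|M^K_t(\1_I)|\le c\sqrt{L\varkappa(I)} .
\]
Within a single cell, all counts and compensators are at most $cL$. Both bounds thus extend to all intervals.

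Use \eqref{E:evol} with $\phi=\1_{I'}$, $I'\subset I$, and subtract the limiting equation. By \eqref{E:Abel} and (B2),
\[
\|\tilde Z^K_t\|_I\le c\sqrt{\frac{L\varkappa(I)}K}+c\int_0^t\|\tilde Z^K_s\|_I\,ds+c\int_0^t\big(1+\|\tilde Z^K_s\|\big)\Big(\frac{\varkappa(I)}K+\1_I(-s)\Big)ds .
\]
For $I=E$, Gronwall's inequality gives $\sup_t\|\tilde Z^K_t\|\le c\sqrt L$. For general $I$, the last term is then at most $c\sqrt L\varkappa(I)/K\le c\sqrt{L\varkappa(I)/K}$. A second application of Gronwall's inequality ends the proof.
\end{proof}

On the event of Lemma \ref{L:loc}, \eqref{E:Lip} and \eqref{E:Abel} give, for all four rates,
\begin{equation}\label{E:mis}
K\big|(r^K_s[\cdot]\1_I,N^K_s)-(r_s[\cdot]\1_I,N_s)\big|\le c\sqrt{L\varkappa(I)} .
\end{equation}

\subsection{Coupling of $M^K$ and $M$}

Regard $M^K_t$ and $M_t$ as functions of intervals, through $I\mapsto M_t(\1_I)$. For $M$ take the version that is continuous in $t$ and in the endpoints.

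\begin{proposition}\label{P:noise}
There is a coupling of $A^K$ and $M$, with $M$ independent of $A^K_0$, such that $\sup_t\|M^K_t-M_t\|\le cL^5/\sqrt K$ outside an event of probability $cK^{-\gamma}$.
\end{proposition}

\begin{proof}
Call a cell \emph{complete} at time $s$ if it lies in $(-s,\infty)$. Let $X=(X^*,X^1,\dots,X^{2^J})$. Here $X^*=\sqrt KM^K(\mathbf b)$ is the compensated number of births, and
\[
X^i=-\sqrt KM^K\big(\1\{y\in C_i\subset(-s,\infty)\}\big)
\]
is the compensated number of deaths in $C_i$ since its completion. Define $\tilde X$ from $M$ in the same way. For a vector $v$, let $\tilde v$ equal $v_i$ on each cell $C_i$ complete at time $s$, and $0$ elsewhere. Then
\begin{equation}\label{E:Sigma}
v^\top\Sigma_sv=K\big(w_s[\cdot]v_*^2+2\widehat n_s[\cdot]v_*\tilde v+h_s[\cdot]\tilde v^2,\,N_s\big),
\end{equation}
and $\widehat\Sigma_s$ is given by the same formula with $r^K$ and $N^K$ at time $s-$. Let $\mathbb G=\{iT2^{-J}:1\le i\le2^J\}$. Let $\mathcal T$ consist of the unit vector in the direction $*$ and the indicators of $\{1,\dots,i\}$. Let $\mathsf x$ list the ages of the founders.

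The cells complete at time $s$ split into at most $J+1$ maximal dyadic blocks. As vectors $\varphi_a$, take the indicators of these blocks and the Haar vectors of all dyadic blocks within them. A Haar vector equals $1$ on one half of its block and $-1$ on the other. If $\varphi_a$ is supported on $|a|$ cells, put
\[
e_a=\varphi_a/|a|,\qquad \kappa_a=|a|\,K\lambda(C_1).
\]
Add the index $*$, with $\varphi_*=e_*$ the unit vector and $\kappa_*=K$. By orthogonality, $v^\top\Sigma^0_sv=K\{v_*^2+(\tilde v^2,\lambda)\}$, which increases with $s$. We check the conditions of Lemma \ref{L:coup}.

(i) The integrand in \eqref{E:Sigma} equals $h(\tilde v+v_*\widehat n/h)^2+(w-\widehat n^2/h)v_*^2$. By (B3), $K\{v_*^2+(\tilde v^2,N_s)\}\le c\,v^\top\Sigma_sv$. By (B3) and \eqref{E:N}, $\lambda\le cN_s$ on $(-s,\infty)$. Hence $\Sigma^0_s\preceq\Sigma^0_u\preceq c\Sigma_u$ for $u\ge s$.

(ii) For $v\in\mathcal T$ we have $|v\cdot e_a|\le1$, and at most one Haar vector of each size contributes. So $\sum_a|v\cdot e_a|\le cL$. Let $\Gamma_0=\sum ee^\top$, where $e$ runs over $e_*$, the constant vector on all cells, and all Haar vectors, normalised like the $e_a$. Then $v^\top\Gamma_0v\le J+1$. Each normalised block indicator is a signed sum of at most $J+1$ of these vectors. We can therefore take $\Gamma=(1+(J+1)^2)\Gamma_0$.

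(iii) A jump satisfies $\sum_a\psi_a^2\le k^2+J+2\le cL^2$. On the event of Lemma \ref{L:loc}, $\widehat\Sigma_s\preceq c\Sigma^0_s$, since every cell contains at most $cL$ individuals.

(iv) Regard $*$ as supported everywhere. Then $\Delta_{ab}=0$ unless the supports are nested. In the nested case, \eqref{E:mis} gives $\Delta_{ab}^2\le cL\min(\kappa_a,\kappa_b)$. For each size, the corresponding values of $\min(\kappa_a,\kappa_b)$ sum to at most $c\kappa_a$. So $\sum_b\Delta_{ab}^2\le cL^2\kappa_a$.

Let $\vartheta$ be the first time at which (iii) or (iv) fails. By Lemma \ref{L:loc}, $\P(\vartheta<T)\le cK^{-\gamma}$. Apply Lemma \ref{L:coup}, and extend the coupling to $A^K$ and $M$ by conditional laws.

It remains to remove the discretisation. The variable $\sqrt KM^K_t(\1_I)$ is the increment of $X^*$ over $\{s\le t:-s\in I\}$, minus the compensated number of deaths in $I$. Round the times to the grid, round $I$ to a union of cells, and discard deaths in incomplete cells. The result is a signed sum of at most four terms $v\cdot X_u$, with $v\in\mathcal T$ and $u\in\mathbb G$.

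The change involves at most three grid intervals, two cells, and the single partly born cell at each time. Each of these has compensator at most $cL$. By the exponential bounds in the proof of Lemma \ref{L:loc}, the change is at most $cL$, uniformly in $(t,I)$, with high probability. For $M$, the corresponding changes form a Gaussian family with variances at most $cL$ and $\epsilon$-covering numbers at most $(cK/\epsilon)^c$. Dudley's entropy bound and Gaussian concentration show that their supremum is also at most $cL$ with high probability.
\end{proof}

\subsection{Proof of Theorem \ref{T:rate}}

\emph{The case $p=1$.} For founders at quantiles, put $Z_0=0$. For independent founders, the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} provides a scaled and time-changed Brownian bridge $Z_0$ such that $\|Z^K_0-Z_0\|\le cL/\sqrt K$ with high probability. Adjoin $Z_0$ to the coupling of Proposition \ref{P:noise}, conditionally independently given $A^K_0$. Then $Z_0$ and $M$ are independent. Let $Z$ solve \eqref{E:limit} with $\zeta_t(f)=(U_{0,t}f^t,Z_0)$.

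Let $\|g\|_{(1)}\le1$. By \eqref{E:U} and (B2), the functions $U_{s,t}g$ and $G_sU_{s,t}g$ are bounded in $\|\cdot\|_{(1)}$. By \eqref{E:back} and Fubini's theorem,
\[
M_t(U_{\cdot,t}g)=M_t(g)+\int_0^tM_u(G_uU_{u,t}g)\,du,
\]
and likewise for $M^K$. The test functions on the right depend on $y$ only, so \eqref{E:Abel} applies. The initial terms and the noise terms of \eqref{E:Duh} and \eqref{E:limit} therefore differ by at most $cL^5/\sqrt K$. The drift terms differ by
\[
\int_0^t\big((\dot G^K_s-\dot G_s(Z_s))U_{s,t}g,N^K_s\big)\,ds+\int_0^t\big(\dot G_s(Z_s)U_{s,t}g,N^K_s-N_s\big)\,ds .
\]
By (B2) and \eqref{E:Abel}, this is bounded in absolute value by
\[
c\int_0^t\Big\{\|Z^K_s-Z_s\|+\frac{1+\|Z^K_s\|^2+\|Z_s\|\,\|Z^K_s\|}{\sqrt K}\Big\}ds .
\]
Now $\|Z^K_s\|\le c\sqrt L$ by Lemma \ref{L:loc}, and $\|Z_s\|\le\|Z^K_s\|+\|Z^K_s-Z_s\|$. Gronwall's inequality gives $\sup_t\|Z^K_t-Z_t\|\le cL^5/\sqrt K$, outside an event of probability $cK^{-\gamma}$.

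\emph{The case $1<p<2$.} Let $\tilde Z$ be the cohort version of $Z$. By Proposition \ref{P:tight} and the proof of Proposition \ref{P:init}, $g\mapsto(g,\tilde Z_t)$ is $|\cdot|_1$-continuous on sets bounded in $\|\cdot\|_{(p)}$. In particular, it is determined by its values on intervals.

Consider nested partitions of $E$ into $2^j$ intervals of equal $\lambda$-mass, and let $\Pi_j$ be $\lambda$-averaging over the intervals of level $j$. If $\|g\|_{(p)}\le1$, the oscillations of $g$ on these intervals sum to at most $2^{j(1-1/p)}$. Moreover,
\[
\|\Pi_jg\|_{(1)}\le c2^{j(1-1/p)},\qquad \|\Pi_jg\|_{(p)}\le1,\qquad |\Pi_jg-g|_1\to0 .
\]
Apply the case $p=1$ and Lemma \ref{L:loc} with $2^j$ in place of $K$. Outside an event of probability $c2^{-j\gamma}$, we get $\sup_t|\tilde Z_t(I)|\le cj^52^{-j/2}$ for all $I$ of level $j$. This statement concerns only the law of $Z$, so it holds in our coupling as well.

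Choose $l$ with $K\le2^l<2K$ and write
\[
(g,\tilde Z^K_t-\tilde Z_t)=(\Pi_lg,\tilde Z^K_t-\tilde Z_t)+(g-\Pi_lg,\tilde Z^K_t)-\sum_{j\ge l}(\Pi_{j+1}g-\Pi_jg,\tilde Z_t).
\]
The first term is at most $cK^{1-1/p}L^5/\sqrt K$, by the case $p=1$. The second is at most $cK^{1-1/p}L/\sqrt K$, because each interval of level $l$ contains at most $cL$ individuals. The third is at most $c\sum_{j\ge l}j^52^{j(1/2-1/p)}\le cL^5K^{1/2-1/p}$. The exceptional probabilities sum to at most $cK^{-\gamma}$.

\emph{The lower bound.} The function $f$ in \eqref{E:atoms} satisfies $|f^t|_1=0$. Hence $(f,Z_t)=0$, by the continuity just noted, and \eqref{E:atoms} is the required bound. \qed

\section{Examples}\label{S:ex}

\subsection{Hierarchical competition}

Suppose that (A0) holds and that each of the four rates has the form
\[
r^K_\mu(x)=\Phi_r\big(x,(1,\mu),\mu((x,\infty))\big),
\]
so that an individual responds to the number of its elders. Let $\Phi_r$ be bounded and Borel, with bounded first and second derivatives in its last two arguments. Nothing more is assumed about the dependence on $x$. The limiting equation has a unique solution, by contraction in total variation. If $\bar A_0$ has no atoms, then (A2) and (A3) hold for every $\F_p$, $p<2$, with
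\[
\dot r_t(z)(x)=\partial_2\Phi_r\cdot(1,z)+\partial_3\Phi_r\cdot z((x,\infty)),
\]
the derivatives being evaluated along $\bar A_t$. Theorem \ref{T:CLT} applies to independently sampled founders. The map $\mu\mapsto\mu((x,\infty))$ is not continuous in $W^{-4}$, so this model lies outside \cite{FHJK} even for smooth $\Phi_r$.

\subsection{A kink at the carrying capacity}

Let individuals die at rate $1$ and bear single children at rate $1+(1-(1,\mu))^+$, and let $(1,\bar A_0)=1$. Then $(1,\bar A_t)=1$ for all $t$. Take $\F$ containing the constant $1$, and sample the founders independently. Condition (A2) holds with $\dot h_t=0$ and $\dot n_t(z)=(1,z)^-$. By \eqref{E:limit}, $V_t=(1,Z_t)$ solves $dV_t=V_t^-dt+\sqrt2\,dB_t$ for a Brownian motion $B$. The limit of the age structure is thus not Gaussian.

\subsection{Demography kernels}

As in \cite{FHJK}, let the ages be bounded and
\[
r^K_\mu(x)=\Phi_r\Big(x,(1,\mu),\int g(x,y)\,\mu(dy)\Big).
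\]
If $g$ and $\Phi_r$ are $C^2$, and are bounded together with their first and second derivatives, then (B2) holds. It still holds if $\Phi_r$ has jumps at finitely many fixed ages. Under (B1), (B3) and (B4), Theorem \ref{T:rate} approximates the size of every age class, at every time up to $T$, to within $O((\log K)^5)$ individuals.

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.

\bibitem{Bon} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178 (2020), 827--860.

\bibitem{Che} J. Chevallier. Fluctuations for mean-field interacting age-dependent Hawkes processes. arXiv:1611.02008.

\bibitem{DP} I. Dram\'e and E. Pardoux. Functional law of large numbers and central limit theorem for Crump--Mode--Jagers branching processes. arXiv:2508.12058.

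\bibitem{Dud} R. M. Dudley. Fr\'echet differentiability, $p$-variation and uniform Donsker classes. \emph{Ann. Probab.} 20 (1992), 1968--1982.

\bibitem{FHJK} J. Y. Fan, K. Hamza, P. Jagers and F. C. Klebaner. Convergence of the age structure of general schemes of population processes. \emph{Bernoulli} 26 (2020), 893--926. arXiv:1702.08592.

\bibitem{FHJK2} J. Y. Fan, K. Hamza, P. Jagers and F. C. Klebaner. Limit theorems for multi-type general branching processes with population dependence. \emph{Adv. Appl. Probab.} 52 (2020), 1127--1163.

\bibitem{FK} X. Fang and Y. Koike. From $p$-Wasserstein bounds to moderate deviations. \emph{Electron. J. Probab.} 28 (2023).

\bibitem{GK} B. Gess and V. Konarovskyi. Higher-order Gaussian approximations on path space for the simple symmetric exclusion process. arXiv:2610.13308.

\bibitem{HJK} K. Hamza, P. Jagers and F. C. Klebaner. The age structure of population-dependent general branching processes in environments with a high carrying capacity. \emph{Proc. Steklov Inst. Math.} 282 (2013), 90--105.

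\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{JK} P. Jagers and F. C. Klebaner. Population-size-dependent and age-dependent branching processes. \emph{Stochastic Process. Appl.} 87 (2000), 235--254.

\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KR} H. Kaspi and K. Ramanan. SPDE limits of many-server queues. \emph{Ann. Appl. Probab.} 23 (2013), 145--229.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.

\bibitem{Kurtz} T. G. Kurtz. Strong approximation theorems for density dependent Markov chains. \emph{Stochastic Process. Appl.} 6 (1978), 223--240.

\bibitem{Lep} D. L\'epingle. La variation d'ordre $p$ des semi-martingales. \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 295--316.

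\bibitem{Oel} K. Oelschl\"ager. Limit theorems for age-structured populations. \emph{Ann. Probab.} 18 (1990), 290--318.

\bibitem{PP} G. Pang and E. Pardoux. SPDE for stochastic SIR epidemic models with infection-age dependent infectivity. arXiv:2410.17200.

\bibitem{PW} G. Pang and W. Whitt. Two-parameter heavy-traffic limits for infinite-server queues. \emph{Queueing Syst.} 65 (2010), 325--364.

\bibitem{SS} Z.-Y. Su and X. Sun. Optimal high-dimensional martingale CLTs over rectangles. arXiv:2611.27929.

\bibitem{Tran} V. C. Tran. Large population limit and time behaviour of a stochastic particle model describing an age-structured population. \emph{ESAIM Probab. Stat.} 12 (2008), 345--386.

\bibitem{VW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{Wang} F. J. S. Wang. A central limit theorem for age- and density-dependent population processes. \emph{Stochastic Process. Appl.} 5 (1977), 173--193.

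\bibitem{Young} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\bibitem{ZN} A. B. Zotsa-Ngoufack. Functional central limit theorem and SPDE for epidemic model with memory of the last infection and waning immunity. arXiv:2505.15617.

\end{thebibliography}

\end{document}
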